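\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sN}{\mathsf{s}_N}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Second order correction of the time-time covariance for last passage percolation in half-space}
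\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study exponential last passage percolation in half-space at two close macroscopic times $\tau$ and $1$. Ferrari and Occelli proved that the variances of the time increment in the point-to-point and in the stationary model differ by $\Or((1-\tau)^{11/15-\eta})$. We show that the difference is a constant times $(1-\tau)^{4/3}$, up to an error $\Or((1-\tau)^{5/3-\eta})$, and we identify the constant. For end-points on or close to the diagonal it is strictly negative for every value of the boundary parameter, so the exponent $4/3$ is optimal. The main step is an expansion, in total variation, of the law of the half-space Airy process near the boundary.
\end{abstract}

\section{Introduction}
Last passage percolation (LPP) with exponential weights is one of the basic solvable models of the Kardar--Parisi--Zhang (KPZ) class~\cite{KPZ86}. In half-space the strength of the weights on the diagonal is an additional parameter. We work in the critical window for this parameter.

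The one-point limit laws in this window go back to Baik and Rains~\cite{BR01a,BR01b}. The fixed-time limit process was found in~\cite{SI04,BBCS18} for the point-to-point model and in~\cite{BFO20,BFO22} for the stationary model with product increments. Further stationary measures were constructed in~\cite{BC23}, and the corresponding one-point laws on the diagonal were computed in~\cite{OZ26}. Two richer limit objects have become available recently: the half-space Airy line ensemble of Dimitrov and Yang~\cite{DY25} (see also~\cite{HY26}) and the half-space directed landscape of Dauvergne and Zhang~\cite{DZ26}.

Consider now the covariance at two times $\tau<1$ and $1$. In full-space, Ferrari and Spohn~\cite{FS16} predicted that its first correction as $\tau\to1$, of order $(1-\tau)^{2/3}$, is that of the stationary model. The exponent was confirmed in~\cite{BG18}, and the prediction was proved in~\cite{FO19} with an error $\Or((1-\tau)^{1-\eta})$. The half-space problem was treated by Ferrari and Occelli~\cite{FO22}; see~\cite{BKLD22} for a discussion in the physics literature. Their error term is $\Or((1-\tau)^{11/15-\eta})$ in general, and $\Or((1-\tau)^{1-\eta})$ if the earlier end-point is on the diagonal. We are not aware of a later improvement.

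Here we determine the error term itself. It equals $-\gamma(\delta)\Psi(a,b)(1-\tau)^{4/3}$ up to $\Or((1-\tau)^{5/3-\eta})$ (Theorem~\ref{thmMain}). The factor $\gamma(\delta)$ is the difference between the mean growth velocities of the two models, and $\Psi$ depends only on the rescaled end-points. We prove that $\gamma(\delta)>0$ and $\Psi(0,0)>0$ (Theorem~\ref{thmSharp}), so the exponent $4/3$ cannot be improved. On the diagonal the expansion involves only one-point distributions (Corollary~\ref{corDiag}).

The exponent has a simple origin. On a short interval $[0,\ell]$, the top curve of the half-space Airy line ensemble is close to a Brownian motion with exactly the stationary drift, unless the second curve is within distance about $\sqrt\ell$. This has probability of order $\ell$. The relevant length is $\ell\approx(1-\tau)^{2/3}$, and the variance of the increment is itself of order $(1-\tau)^{2/3}$.

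In Section~\ref{SectVar} we pass to variational formulas. In Section~\ref{SectLocal} we expand the law of the top curve (Theorem~\ref{thmLocal}). The tool is the resampling method of Corwin and Hammond~\cite{CH14}; near-touch estimates and Brownian comparisons for the full-space ensemble were developed in~\cite{Ham22,Dau24}. In Section~\ref{SectStat} we find the same perturbation of the Brownian law in the stationary measures of~\cite{BC23}, and we use a symmetry of Pfaffian Schur processes to evaluate it. The main results are assembled in Section~\ref{SectCov}.

\section{Model and main results}\label{SectModel}
\paragraph{The models.} Let $\sN=2^{4/3}N^{1/3}$ and $\rho(\delta)=\frac12+\delta/\sN$ for $\delta\in\R$. Take independent weights
\begin{equation}
\omega_{i,j}\sim\Exp(1)\ \ (i>j\geq1),\qquad \omega_{i,i}\sim\Exp(\rho(\delta)),\quad \omega_{i,0}\sim\Exp(1-\rho(\delta))\ \ (i\geq1),
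\end{equation}
where the argument is the rate. Let $L^\delta(p,q)$ be the maximal weight of an up-right path from $p$ to $q$ in $\{i\geq j\}$, both end-points included. The \emph{point-to-point} and the \emph{stationary} model are
\begin{equation}
L^{\rm pp}(q)=L^\delta((1,1),q),\qquad L^{\rm st}(q)=L^\delta((1,0),q).
\end{equation}
With $Q(u,t)=(tN+u(2N)^{2/3},tN-u(2N)^{2/3})$, integer parts being understood, set
\begin{equation}
\cL^*_N(u,t)=\frac{L^*(Q(u,t))-4tN}{\sN},\qquad *\in\{{\rm pp},{\rm st}\}.
\end{equation}
As in~\cite{FO22}, the two end-points are $Q(M_\tau,\tau)$ and $Q(M_1,1)$ with
\begin{equation}
M_\tau=a(1-\tau)^{2/3},\qquad M_1=b(1-\tau)^{2/3},\qquad a,b\geq0.
\end{equation}
Since $2\Cov(x,y)=\Var(x)+\Var(y)-\Var(x-y)$, the two-time part of the covariance is the variance of the increment
\begin{equation}
\mathcal I_N^*=\cL_N^*(M_1,1)-\cL_N^*(M_\tau,\tau).
\end{equation}

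Brownian motions have variance $2$ per unit time unless stated otherwise, and $B^\delta$ denotes one started at $0$ with drift $2\delta$. The constants $C,c>0$ may change from line to line. They are uniform for $|\delta|,a,b\leq K$, where $K$ is fixed but arbitrary.

\paragraph{Known scaling limits.} As $N\to\infty$, the process $\cL_N^{\rm pp}(u,1)$ converges to $h^\delta(u):=\cA^{\rm pp}_\delta(u)-u^2$~\cite{BBCS18}, and $\cL_N^{\rm st}(u,1)$ converges to $\cA^{\rm st,hs}_\delta(u)$~\cite{BFO22}. We use the following facts.

\medskip\noindent(F1) \emph{Stationarity and tails.} The increments of $L^{\rm st}$ along a down-right path are independent, with law $\Exp(1-\rho(\delta))$ on horizontal edges and $\Exp(\rho(\delta))$ on vertical ones~\cite[Lemmas~2.1 and~2.2]{BFO20}. For fixed $\delta,u,t$, both tails of $\cL_N^*(u,t)$ decay exponentially, uniformly in large $N$~\cite[Proposition~D.1]{FO22}. In particular,
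\begin{equation}\label{eqMean}
\E(\cA^{\rm st,hs}_\delta(u))=\delta^2+2\delta u.
\end{equation}

\noindent(F2) \emph{Comparison with stationarity}~\cite[Corollary~3.4 and Proposition~3.7]{FO22}. In a suitable coupling, $h^\delta-h^\delta(0)\leq B^\delta$ on $[0,\infty)$, and more generally all increments of $h^\delta$ are bounded above by those of $B^\delta$. For large $x$, an increment of $h^\delta$ within $[0,1]$ is bounded below by that of $B^{-x}$ with probability at least $1-Ce^{-cx^3}$. Hence the increments of $h^\delta$ on $[0,1]$ have Gaussian tails on the diffusive scale, and chaining gives
\begin{equation}\label{eqModulus}
\Pb\Big(\max_{0\leq u\leq\sigma}|h^\delta(u)-h^\delta(0)|>x\sqrt\sigma\Big)\leq Ce^{-cx^2},\qquad 0<\sigma\leq1,\ x>0.
\end{equation}

\noindent(F3) \emph{The half-space directed landscape}~\cite[Theorems~1.1 and~1.6, Proposition~1.7]{DZ26}. Let $(x,s)_N=(1+sN+2x(2N)^{2/3},1+sN)$. Then
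\begin{equation}
\frac{L^\delta((x,s)_N,(y,t)_N)-4(t-s)N-4(y-x)(2N)^{2/3}}{\sN}\longrightarrow\fL^\delta(x,s;y,t)
\end{equation}
in law, uniformly on compact subsets of $\{x,y\geq0,\ 0\leq s<t\}$, and the limit is continuous. (The parameter in~\cite{DZ26} is $-\delta$.) With $\Exp(1)$ weights on the diagonal the same holds with a limit $\fL^\infty$. We let $\delta=\infty$ stand for zero weights on the diagonal. This also has the limit $\fL^\infty$, because optimal paths can then stay in $\{i>j\}$ away from their end-points.

The landscape is invariant in law under time shifts and independent over disjoint time intervals. It satisfies
\begin{equation}\label{eqScaling}
\begin{aligned}
\fL^\delta(x,r;y,t)&=\max_{z\geq0}\{\fL^\delta(x,r;z,s)+\fL^\delta(z,s;y,t)\},\qquad r<s<t,\\
\fL^{q\delta}(x,s;y,t)&\stackrel{(d)}{=}q^{-1}\fL^\delta(q^2x,q^3s;q^2y,q^3t),\qquad q>0.
\end{aligned}
\end{equation}
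Finally, there is a random $\mathsf M$ with $\Pb(\mathsf M>r)\leq2e^{-cr^{3/2}}$ such that
\begin{equation}\label{eqShape}
|\fL^\delta(x,0;y,1)+(x-y)^2|\leq\mathsf M\log^2(2+x+y)\quad\text{for all }x,y\geq0.
\end{equation}
Passage times are monotone in $\delta$, so $c$ can be taken uniform for $\delta\in[-K,\infty]$.

\medskip\noindent(F4) \emph{The Gibbs property}~\cite[Theorem~1.4, Remarks~1.3 and~1.6]{DY25}. The process $h^\delta$ is the top curve of an ensemble of continuous curves $h_1>h_2>\cdots$ on $[0,\infty)$. Let $\cF_t$ be generated by $h_3,h_4,\ldots$ and by the restrictions of $h_1,h_2$ to $[t,\infty)$. Given $\cF_t$, the pair $(h_1,h_2)$ on $[0,t]$ has the law of
\begin{equation}\label{eqFree}
\beta_i(u)=y_i-(B_i(t)-B_i(u)),\qquad y_i=h_i(t),\quad i=1,2,
\end{equation}
conditioned on $\beta_1>\beta_2>h_3$ on $[0,t]$. Here $B_1,B_2$ are independent Brownian motions with drifts $2\delta$ and $-2\delta$. Also, for $0<s<t$ and given the rest of the ensemble, $h_1$ on $(s,t)$ is a Brownian bridge conditioned to stay above $h_2$.

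\paragraph{Main results.} The expansion involves two constants. The first one is
\begin{equation}\label{eqGamma}
\gamma(\delta)=\delta^2-\mu_\delta'(1),\qquad\text{where}\quad \mu_\delta(t)=\E(\fL^\delta(0,0;0,t))=t^{1/3}\,\E(\cA^{\rm pp}_{\delta t^{1/3}}(0)).
\end{equation}
The corresponding mean in the stationary model is $\delta^2t$, so $\gamma(\delta)$ is a difference of growth velocities. For example, $-3\gamma(0)$ is the mean of the GOE Tracy--Widom law.

For the second constant, let $B_1,B_2$ be driftless Brownian motions, independent of each other and of $\fL^0$. Set
\begin{equation}\label{eqWmR}
W=B_1-B_2,\qquad m_t=-\min_{0\leq u\leq t}W_u,\qquad R=W+m.
\end{equation}
Let $Z$ be the leftmost maximizer in $X=\max_{v\geq0}\{B_1(v)+\fL^0(v,0;b,1)\}-B_1(a)$. Define
\begin{equation}\label{eqPsi}
\Psi(a,b)=4\,\E\Big(X\int_a^ZR_t\,dt\Big).
\end{equation}

\begin{thm}\label{thmMain}
Let $\delta\in\R$ and $a,b\geq0$. The derivative in \eqref{eqGamma} and the limit below exist. For every $\eta>0$,
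\begin{equation}
\lim_{N\to\infty}\big[\Var(\mathcal I_N^{\rm pp})-\Var(\mathcal I_N^{\rm st})\big]=-\gamma(\delta)\,\Psi(a,b)\,(1-\tau)^{4/3}+\Or\big((1-\tau)^{5/3-\eta}\big)
\end{equation}
as $\tau\to1$, uniformly for $\delta,a,b$ in bounded sets.
\end{thm}

In particular, the exponents $11/15-\eta$ and $1-\theta$ of~\cite[Theorems~2.3 and~6.1]{FO22} can both be replaced by $4/3$. The next result shows that no larger exponent is possible, whatever the value of $\delta$. Write $V(\lambda)=\Var(\cA^{\rm st,hs}_\lambda(0))$.

\begin{thm}\label{thmSharp}
\begin{itemize}
\item[(a)] $\gamma(\delta)>0$ for all $\delta\in\R$.
\item[(b)] $\Psi(0,0)>0$. Moreover, $V(\lambda)=V(0)+\Psi(0,0)\lambda^2+\Or(|\lambda|^{4-\eta})$ as $\lambda\to0$, for every $\eta>0$.
\item[(c)] $\Psi$ is continuous, and $\Psi(a,b)=2a^2+\Or(a^{3/2})$ as $a\to\infty$ with $b$ fixed.
\end{itemize}
\end{thm}

\begin{cor}\label{corDiag}
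For every $\delta\in\R$ and $\eta>0$, as $\tau\to1$,
\begin{equation}
\begin{aligned}
&\lim_{N\to\infty}\Cov(\cL_N^{\rm pp}(0,1),\cL_N^{\rm pp}(0,\tau))=\tfrac12\Var(\cA^{\rm pp}_\delta(0))+\tfrac12\tau^{2/3}\Var(\cA^{\rm pp}_{\delta\tau^{1/3}}(0))\\
&\qquad\qquad-\tfrac12V(0)(1-\tau)^{2/3}-\tfrac12\mu_\delta'(1)\Psi(0,0)(1-\tau)^{4/3}+\Or\big((1-\tau)^{5/3-\eta}\big).
\end{aligned}
\end{equation}
\end{cor}

\begin{remark}
Theorem~\ref{thmSharp} gives $\Psi>0$ in a neighborhood of $(0,0)$, and for large $a$ when $b$ is fixed. We do not prove that $\Psi(a,b)\neq0$ for every pair $(a,b)$.
\end{remark}

\section{Variational formulas and localization}\label{SectVar}
\subsection{The limit $N\to\infty$}
Let $A^\delta(v)=\fL^\delta(v,0;b,1)$. For a continuous function $g$ with $g(0)=0$, define
\begin{equation}
X(g,A)=\max_{v\geq0}\{g(v)+A(v)\}-g(a),
\end{equation}
and let $Z(g,A)$ be the leftmost maximizer. We write $X_T$ and $Z_T$ when the maximum is restricted to $[0,T]$. The two arguments are always taken independent. The point-to-point profile on the scale $\ell$ is
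\begin{equation}
f^\delta_\ell(v)=\ell^{-1/2}\big(h^\delta(\ell v)-h^\delta(0)\big).
\end{equation}

\begin{prop}\label{propLimit}
Let $\ell=((1-\tau)/\tau)^{2/3}$, $\delta'=\delta\tau^{1/3}$ and $d=\delta'\sqrt\ell$. Then, in law and with all moments,
\begin{equation}
(1-\tau)^{-1/3}\mathcal I_N^{\rm pp}\to X(f_\ell^{\delta'},A^d),\qquad (1-\tau)^{-1/3}\mathcal I_N^{\rm st}\to X(B^d,A^d).
\end{equation}
\end{prop}
\begin{proof}
By (F3), $\cL_N^{\rm pp}(u,t)\to\fL^\delta(0,0;u,t)$. By Lemma~\ref{lemRows} below, $\cL_N^{\rm st}(u,t)\to\max_v\{B^\delta(v)+\fL^\delta(v,0;u,t)\}$. Both limits hold jointly for finitely many $(u,t)$. By (F1), the increments in $u$ of the second limit have the law of $B^\delta$. Now apply the composition law in \eqref{eqScaling} at time $\tau$, and then the scaling relation. The moments converge by (F1).
\end{proof}

In Section~\ref{SectStat} we also need a second boundary row, so the lemma is stated in that generality.

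\begin{lem}\label{lemRows}
Let $w_0\in\R\cup\{\infty\}$ and $w_1,w_2\in\R$. Put weights of rate $\rho(w_0)$ on the diagonal, of rate $\rho(w_1)$ on the row $j=0$, and of rate $\rho(w_2)$ on an extra row $j=-1$. Consider the passage times from $(1,0)$ and from $(1,-1)$ to $Q(u,t)$, centered by $4tN$ and divided by $\sN$. Jointly for finitely many $(u,t)$, they converge in law to
\begin{equation}
\max_{v\geq0}\{B_1(v)+\fL^{w_0}(v,0;u,t)\}\quad\text{and}\quad\max_{v\geq0}\{B_1(v)+m_v+\fL^{w_0}(v,0;u,t)\}.
\end{equation}
Here $B_1,B_2,\fL^{w_0}$ are independent, $B_i$ has drift $-2w_i$, and $m$ is as in \eqref{eqWmR}.
\end{lem}
\begin{proof}
Let $Q=Q(u,t)$. Decompose according to the column $k=1+\lfloor2v(2N)^{2/3}\rfloor$ in which the path enters the row $j=1$. Each rescaled passage time becomes $\max_v\{g_N(v)+A_N(v)\}$, where
\[
A_N(v)=\big(L^{w_0}((k,1),Q)-4tN+2k\big)/\sN
\]
and $g_N$ is the contribution of the boundary rows. By Donsker's theorem, $g_N$ converges locally uniformly to $B_1(v)$ in the first case. In the second case it converges to $\max_{v'\leq v}\{B_2(v')+B_1(v)-B_1(v')\}=B_1(v)+m_v$. By Kolmogorov's inequality on dyadic intervals, $\sup_v(g_N(v)-K_0v)$ is tight for some $K_0$. In view of (F3), it remains to show that $\sup_v(A_N(v)+xv)$ is tight from above for every large $x$.

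For finite $w_0\leq x$, with the diagonal weights coupled monotonically,
\begin{equation}\label{eqCross}
L^{w_0}((k,1),Q)-L^{w_0}((1,1),Q)\leq L^{x}((k,1),Q)-L^{x}((1,1),Q).
\end{equation}
This is the crossing argument of~\cite[Proposition~3.1]{FO22}. The $w_0$-geodesic from $(k,1)$ cannot touch the diagonal before it first meets the $x$-geodesic from $(1,1)$. Exchanging their initial pieces gives \eqref{eqCross}. For $w_0=\infty$ we simply use $L^\infty\leq L^x$.

In the stationary model with parameter $x$ we have $L^x((k,1),Q)\leq L^{\rm st}(Q)-\sum_{i\leq k}\omega_{i,0}$. So by (F1), $A_N(v)$ is at most a tight random variable minus a rescaled random walk whose drift tends to $2x$. The claim follows.
\end{proof}

\subsection{Localization}
We call a random continuous function $g$ with $g(0)=0$ \emph{tame} if $\sup_v(g(v)-v)$ and $|g(a)|$ exceed $r$ with probability at most $Ce^{-cr}$. The processes $B^d$ with $|d|\leq1/4$ are uniformly tame. By (F2), so are the $f_\ell^\delta$ for small $\ell$.

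\begin{lem}\label{lemLoc}
\begin{itemize}
\item[(a)] Let $g$ be tame and $\delta\in[-K,\infty]$. Then $Z(g,A^\delta)$ and $\sup_{T\leq\infty}|X_T(g,A^\delta)|$ exceed $r$ with probability at most $Ce^{-cr}$. On $\{Z\leq T\}$ we have $X_T=X$ and $Z_T=Z$.
\item[(b)] For $|d|\leq1$ one can couple $A^d,A^0,A^{-1}$ so that, for all $g$ and all finite $T$,
\begin{equation}\label{eqConvex}
|X_T(g,A^d)-X_T(g,A^0)|\leq|d|\,\big(X_T(g,A^{-1})-X_T(g,A^0)\big).
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
(a) For all $T\leq\infty$,
\[
A^\delta(0)\leq X_T+g(a)\leq\sup_v(g(v)-v)+\sup_v(A^\delta(v)+2v)-Z_T.
\]
By \eqref{eqShape}, both $|A^\delta(0)|$ and the last supremum are at most $C(1+\mathsf M^{3/2})$, which has an exponential tail.

(b) Write $\omega_{i,i}=\zeta_i/\rho$ with $\zeta_i\sim\Exp(1)$. The discrete version of $X_T$ is then a convex non-decreasing function of $1/\rho$. So it satisfies \eqref{eqConvex} with $|d|$ replaced by $|1/\rho(d)-2|/(1/\rho(-1)-2)$, which tends to $|d|$. Take a joint subsequential limit of the three models.
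\end{proof}

\subsection{A perturbation of the Brownian law}\label{SectNu}
Let $B_1,B_2$ be independent and driftless, with $W,m,R$ as in \eqref{eqWmR}. Let $\cG_T$ be generated by the landscapes and by $B_1,B_2$ on $[0,T]$. The process $R$ is a reflected Brownian motion of variance $4$. Hence
\begin{equation}
D_T=\tfrac12R_T^2-2T=\int_0^TR_t\,dW_t
\end{equation}
is a martingale, and $\|D_T\|_2=\sqrt8\,T$.

We call a random variable $F$ \emph{localized} if $\|F\|_2\leq C$ and $\|F-F_T\|_2\leq Ce^{-cT}$ for some $\cG_T$-measurable $F_T$. In that case $\E(F(D_{T'}-D_T))=\E((F-F_T)(D_{T'}-D_T))$ is exponentially small for $T\leq T'\leq T+1$. Therefore
\begin{equation}
\nu(F)=\lim_{T\to\infty}\E(FD_T)
\end{equation}
exists, and
\begin{equation}\label{eqNuApprox}
\nu(F)=\E(FD_T)+\Or(e^{-c'T})=\E(F_TD_T)+\Or(e^{-c'T}),
\end{equation}
with constants depending only on $C,c$. By Lemma~\ref{lemLoc}(a), all powers of $X=X(B_1,A^0)$ are localized.

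\begin{lem}\label{lemPsi}
We have $\nu(X^2)=\Psi(a,b)$. Moreover, $\nu(B_1(r))=c_0r^{3/2}$ with a constant $c_0>0$.
\end{lem}
\begin{proof}
Fix $T\geq a$ and condition on $A^0$. The function $\theta\mapsto\max_{v\leq T}\{B_1(v)+\theta v+A^0(v)\}$ is convex, hence differentiable almost everywhere. By the Cameron--Martin theorem it is almost surely differentiable at $0$, which means that the maximizer is unique. Thus $X_T$ is a Lipschitz function of $B_1$ whose derivative in a direction $k$ is $k(Z_T)-k(a)$. It does not depend on $B_2$. Gaussian integration by parts~\cite[Section~1.3]{Nua06}, for Brownian motions of variance $2$, gives
\[
\E(X_T^2D_T)=2\,\E\Big(2X_T\int_a^{Z_T}R_t\,dt\Big).
\]
Let $T\to\infty$. In the same way, $\nu(B_1(r))=2\int_0^r\E(R_t)\,dt=c_0r^{3/2}$.
\end{proof}

\section{The point-to-point process near the boundary}\label{SectLocal}
In this section we fix $\eta\in(0,1/100)$ and write $\Lambda=\ell^{-\eta}$. Constants may depend on $\eta$.

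\begin{thm}\label{thmLocal}
For $|\delta|\leq K$ and all small $\ell$ there is a number $\kappa_\ell(\delta)\in[0,C\Lambda^8]$ with the following property. For $d=\delta\sqrt\ell$ and every measurable $F:C([0,\Lambda])\to[-1,1]$,
\begin{equation}\label{eqLocal}
\big|\E F(f^\delta_\ell)-\E F(B^d)+\ell\,\kappa_\ell(\delta)\,\nu(F(B_1))\big|\leq C\Lambda^{11}\ell^{3/2}.
\end{equation}
Moreover, $\liminf_{\ell\to0}\kappa_\ell(\delta)>0$ for each $\delta$.
\end{thm}

We will see in Section~\ref{SectCov} that $\kappa_\ell(\delta)\to\gamma(\delta)$. The idea of the proof is to resample $h_1$ and $h_2$ on the longest dyadic interval on which $h_1$ is well above $h_3$. Define
\begin{equation}
z_\sigma=\max_{[0,\sigma]}h_3,\qquad \Omega_\sigma=\{h_1(\sigma)\geq z_\sigma+4\Lambda\sqrt\sigma\}\in\cF_\sigma.
\end{equation}
Let $\bP_\delta$ be the law under which $B_1,B_2$ are independent with drifts $2\delta,-2\delta$, and let $R$ be as in \eqref{eqWmR}. The following three lemmas hold for all large $\Lambda$. They are proved after the theorem.

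\begin{lem}\label{lemThree}
For $0<\sigma\leq1$ we have $\Pb(\Omega_\sigma^c)\leq C\Lambda^9\sigma^{3/2}+Ce^{-c\Lambda}$.
\end{lem}

\begin{lem}\label{lemRemove}
Let $0<\sigma\leq1$ and $y=h_1(\sigma)-h_2(\sigma)$. On $\Omega_\sigma$, the conditional law of $h_1-h_1(0)$ on $[0,\sigma]$ given $\cF_\sigma$ is within total variation distance $Ce^{-c\Lambda}$ of the law of $B_1$ under $\bP_\delta(\,\cdot\,|R_\sigma<y)$.
\end{lem}

\begin{lem}\label{lemTwo}
Let $0<2s\leq\sigma\leq1$ and $y>0$. On the time interval $[0,s]$, the density of $\bP_\delta(\,\cdot\,|R_\sigma<y)$ with respect to $\bP_\delta$ is
\begin{equation}
1-\tfrac12\phi\,(R_s^2-\bE_\delta R_s^2)+\mathcal E,\qquad\text{with}\quad\bE_\delta|\mathcal E|\leq C\Big(\frac{s^{3/2}}{\sigma}+\frac{s^2}{\sigma^2}\Big).
\end{equation}
The number $\phi=\phi_{s,\sigma}(y)$ satisfies $0\leq\phi\leq C/\sigma$. If $\sqrt\sigma\leq y\leq2\sqrt\sigma$, then $\phi\geq c/\sigma$.
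\end{lem}

\begin{proof}[Proof of Theorem~\ref{thmLocal}]
Let $s=\Lambda\ell$, and let $\sigma_j=2^{-j}\Lambda^{-2}$ for $0\leq j\leq J$, where $\sigma_J\in[2s,4s)$. The events $E_j=\Omega_{\sigma_j}\setminus\bigcup_{i<j}\Omega_{\sigma_i}$ are disjoint. Since $\cF_t$ decreases in $t$, we have $E_j\in\cF_{\sigma_j}$. The quantity $e^{-c\Lambda}$ is smaller than any power of $\ell$, so Lemma~\ref{lemThree} gives
\begin{equation}\label{eqEj}
\Pb(E_j)\leq C\Lambda^9\sigma_j^{3/2},\qquad 1-\sum_{j=0}^J\Pb(E_j)\leq C\Lambda^9s^{3/2}.
\end{equation}
(For $j=0$ the first bound is trivial.) Define
\begin{equation}\label{eqKappa}
\kappa_\ell(\delta)=\sum_{j=0}^J\E\Big(\Id_{E_j}\,\phi_{s,\sigma_j}\big(h_1(\sigma_j)-h_2(\sigma_j)\big)\Big).
\end{equation}
Then $0\leq\kappa_\ell\leq C\Lambda^9\sum_j\sigma_j^{1/2}\leq C\Lambda^8$.

On $E_j$ we condition on $\cF_{\sigma_j}$ and apply Lemmas~\ref{lemRemove} and~\ref{lemTwo}. Diffusive scaling by $\ell$ turns $\bP_\delta$ into $\bP_d$ and $R_s^2$ into $\ell R_\Lambda^2$. We obtain
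\[
\E F(f_\ell^\delta)=\E F(B^d)-\ell\,\kappa_\ell\,\Cov_{\bP_d}\big(F(B_1),\tfrac12R_\Lambda^2\big)+\mathrm{Err}.
\]
By \eqref{eqEj},
\[
|\mathrm{Err}|\leq C\Lambda^9\Big(s^{3/2}+\sum_{j=0}^J\big(s^{3/2}\sigma_j^{1/2}+s^2\sigma_j^{-1/2}\big)\Big)\leq C\Lambda^9s^{3/2}\leq C\Lambda^{11}\ell^{3/2}.
\]
On $[0,\Lambda]$, the density of $\bP_d$ with respect to $\bP_0$ is $\exp(d\,W_\Lambda-2d^2\Lambda)$. It differs from $1$ by $\Or(|d|\sqrt\Lambda)$ in $L^2$. So the covariance equals $\E(F(B_1)D_\Lambda)+\Or(|d|\Lambda^{3/2})$, and \eqref{eqLocal} follows.

For the lower bound, keep only the term $j=0$ in \eqref{eqKappa}. With $\sigma=\Lambda^{-2}$, this gives
\[
\kappa_\ell\geq c\,\sigma^{-1}\,\Pb\big(\sqrt\sigma\leq h_1(\sigma)-h_2(\sigma)\leq2\sqrt\sigma,\ h_1(\sigma)\geq z_1+4\big).
\]
Condition on $\cF_1$. The conditional probability is at least the probability that the free paths \eqref{eqFree}, with $t=1$, realize this event and satisfy $\beta_1>\beta_2>h_3$. Put $x=y_1-h_3(1)$. For $\sigma\leq1/2$ it is enough that the following two independent events occur:
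\begin{itemize}
\item[(i)] $\beta_1-\beta_2\in(0,x)$ on $[0,1]$, and $(\beta_1-\beta_2)(\sigma)\in[\sqrt\sigma,2\sqrt\sigma]$;
\item[(ii)] $\beta_1+\beta_2>2h_3+x$ on $[0,1]$, and $\beta_1+\beta_2>2z_1+8$ on $[0,1/2]$.
\end{itemize}
Both constraints on $[0,1]$ hold strictly at time $1$, because $y_1>y_2>h_3(1)$. So (ii) has a positive probability that does not depend on $\sigma$. Next, read backward from time $1$, the difference is a Brownian motion with drift. When killed outside $(0,x)$, its density at times in $[1/2,1]$ is at least a constant times the distance to the boundary. Hence, for small $\sigma$, the probability of (i) is at least $\sigma$ times a positive $\cF_1$-measurable number. Fatou's lemma gives $\liminf\kappa_\ell>0$.
\end{proof}

We now prove the three lemmas. For the free paths \eqref{eqFree} write
\[
\mathsf N_1=\{\beta_1>\beta_2\text{ on }[0,t]\},\qquad \mathsf N_2=\{\beta_2>h_3\text{ on }[0,t]\}.
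\]
Note that $\mathsf N_1=\{R_t<y_1-y_2\}$. Read backward from time $t$, the sum and the difference of $\beta_1,\beta_2$ are independent Brownian motions of variance $4$, with drifts $0$ and $-4\delta$. The difference, killed at $0$, has transition density
\begin{equation}\label{eqKilled}
p_\theta(y,r)=\frac{1}{\sqrt{2\pi\theta}}\,e^{-\delta(r-y)-2\delta^2\theta}\,e^{-(y^2+r^2)/(8\theta)}\sinh\Big(\frac{yr}{4\theta}\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemThree}]
Let $g=5\Lambda\sqrt\sigma$. We may assume $g\leq\Lambda^{-2}$, since otherwise the bound is trivial. Let $t_*$ be the first maximizer of $h_3$ on $[0,\sigma]$, and let $z=z_\sigma=h_3(t_*)$. By \eqref{eqModulus}, it is enough to bound the probability that $h_1(t_*)\leq z+g$.

\emph{Step 1: a point where $h_2$ is not too low.} By \eqref{eqShape}, outside an event of probability $Ce^{-c\Lambda}$ we have $z\leq\Lambda^2$ and
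\begin{equation}\label{eqParabola}
|h_1(i\Lambda)+i^2\Lambda^2|\leq\Lambda^2/4,\qquad i=1,2,3.
\end{equation}
Suppose that \eqref{eqParabola} holds for $i=1,3$ and that $h_2\leq-11\Lambda^2$ on $[\Lambda,3\Lambda]$. Resample $h_1$ on this interval. The free bridge avoids $h_2$ with probability at least $1/2$. Its midpoint is Gaussian with variance $\Lambda$ and mean at most $-\frac{19}{4}\Lambda^2$. So the conditional probability of \eqref{eqParabola} for $i=2$ is at most $2e^{-\Lambda^3/8}$. This shows that
\begin{equation}\label{eqHigh}
\Pb\Big(z\leq\Lambda^2,\ \max_{[\Lambda,3\Lambda]}h_2>-11\Lambda^2\Big)\geq1-Ce^{-c\Lambda}.
\end{equation}

We claim that, for fixed $t\in[\Lambda,3\Lambda]$,
\begin{equation}\label{eqClaim}
\Pb\big(h_1(t_*)\leq z+g\,\big|\,\cF_t\big)\leq C(\Lambda^2g)^3\quad\text{on }\{z\leq\Lambda^2,\ h_2(t)>-11\Lambda^2\}.
\end{equation}
This implies the lemma. Indeed, take a finite subset of $[\Lambda,3\Lambda]$ and decompose according to its largest point $t$ with $h_2(t)>-11\Lambda^2$. These events are disjoint and belong to the respective $\cF_t$, so \eqref{eqClaim} can be summed over them. Then let the subset increase to a dense set and use \eqref{eqHigh}.

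\emph{Step 2: lowering the floor.} Given $\cF_t$, the quantities $t_*$ and $z$ are fixed. Let
\[
\mathsf C=\mathsf N_1\cap\{\beta_2(t_*)>z\},\qquad \mathsf E=\{\beta_1(t_*)\leq z+g\}.
\]
The left side of \eqref{eqClaim} equals $\bP_\delta(\mathsf E\,|\,\mathsf C\cap\mathsf N_2)$. We have
\begin{equation}\label{eqFKG}
\bP_\delta(\mathsf E\,|\,\mathsf C\cap\mathsf N_2)\leq\bP_\delta(\mathsf E\,|\,\mathsf C).
\end{equation}
To see this, replace each strict inequality in $\mathsf C$ and $\mathsf N_2$ by a weak one with margin $\e$, imposed only at finitely many times including $t_*$. The Gaussian density at these times is log-supermodular. The modified set $\mathsf C$ is closed under coordinatewise maximum and minimum. The event $\mathsf N_2$ is increasing and $\mathsf E$ is decreasing. So the FKG inequality~\cite{KR80} gives the modified version of \eqref{eqFKG}. Now let the set of times increase to a dense set, and then let $\e\to0$.

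\emph{Step 3: a dilation.} Let $\theta=t-t_*\geq1$. On $\mathsf N_1$, the pair $(\beta_1(t_*)-z,\beta_2(t_*)-z)$ has a density proportional to
\[
\pi(x_1,x_2)=e^{-(2z+x_1+x_2-y_1-y_2)^2/(8\theta)}\;p_\theta(y_1-y_2,x_1-x_2)\;\psi(x_1-x_2).
\]
Here $\psi(r)$ is the probability that the difference, started from $r$, survives for a time $t_*$. It is non-decreasing in $r$.

Let $k=(\Lambda^2g)^{-1}\geq1$ and $0<x_2<x_1\leq g$. Passing from $x$ to $kx$ increases $x_1+x_2$ by at most $2\Lambda^{-2}$. Since $2z-y_1-y_2\leq24\Lambda^2$, the first factor of $\pi$ loses at most a constant factor. By \eqref{eqKilled} and $\sinh(kr)\geq k\sinh(r)$, the second factor is multiplied by at least $ck$. Hence $\pi(kx)\geq ck\,\pi(x)$. Integrating, with Jacobian $k^2$, we get $\bP_\delta(\mathsf C)\geq ck^3\,\bP_\delta(\mathsf C\cap\mathsf E)$. Together with \eqref{eqFKG}, this proves \eqref{eqClaim}.
\end{proof}

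\begin{proof}[Proof of Lemma~\ref{lemRemove}]
Take $t=\sigma$, $z=z_\sigma$ and $g=\Lambda\sqrt\sigma$, so that $y_1\geq z+4g$. We must compare the laws of $\beta_1$ given $\mathsf N_1\cap\mathsf N_2$ and given $\mathsf N_1$. Call an event \emph{likely} if its probability is at least $1-Ce^{-c\Lambda}$.

Suppose first that $y_2\geq z+2g$. Given $\mathsf N_1$, the sum is still free, so it is likely that $\beta_1+\beta_2>y_1+y_2-g$ on $[0,\sigma]$. By Lemma~\ref{lemFloor}, it is also likely that $\beta_1-\beta_2<y_1-y_2+g$ on $[0,\sigma]$. These two events give $\beta_2>y_2-g>z$. So $\mathsf N_2$ is likely given $\mathsf N_1$, and the claim follows.

Suppose now that $y_2<z+2g$. The event $\max\beta_2<z+3g$ is likely under the free law and, by Lemma~\ref{lemFloor}, also given $\mathsf N_2$. In both cases $\beta_1$ is free, and $\min\beta_1>z+3g$ is likely. Thus $\mathsf N_1$ is likely both under the free law and given $\mathsf N_2$. So the two laws of $\beta_1$ are both within $Ce^{-c\Lambda}$ of the free one.
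\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemTwo}]
Let $\theta=\sigma-s\in[\sigma/2,\sigma]$. The event $R_\sigma<y$ holds exactly when $u\mapsto y-(W_\sigma-W_u)$ is positive on $[s,\sigma]$ and exceeds $R_s$ at $u=s$. Given the paths on $[0,s]$, its probability is therefore $\int_{R_s}^\infty p_\theta(y,r)\,dr$. Set
\[
q=\bP_\delta(R_\sigma<y)=\int_0^\infty p_\sigma(y,r)\,dr,\qquad I(r)=\frac1q\int_0^rp_\theta(y,r')\,dr'.
\]
The density we are looking for is $I(\infty)-I(R_s)$. It has mean one, so it equals $1-I(R_s)+\bE_\delta I(R_s)$.

For $t\leq1$, the survival probability $\int_0^\infty p_t(y,r)\,dr$ is bounded above and below by constant multiples of $\min\{1,y/\sqrt t\}$. This follows from \eqref{eqKilled} if $y\leq\sqrt t$, and from monotonicity in $y$ otherwise. With $Y=y/\sqrt\theta$ we get $q\asymp\min\{1,Y\}$ and $I(\infty)\leq C$. Consequently
\[
\phi:=I''(0)=\frac{Y}{4\sqrt{2\pi}\,\theta\,q}\,e^{\delta y-2\delta^2\theta-Y^2/8}
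\]
satisfies the stated bounds.

For $x=r/\sqrt\theta\leq1$ we have
\[
\big|e^{-\delta r-x^2/8}\sinh(Yx/4)-Yx/4\big|\leq CYe^Yx(r+x^2),\qquad Ye^{(K+1)Y-Y^2/8}\leq Cq.
\]
Thus $|I'(r)-\phi r|\leq C(r^2/\sigma+r^3/\sigma^2)$ for $r\leq\sqrt\theta$, and
\[
\big|I(r)-\tfrac12\phi r^2\big|\leq C\big(r^3/\sigma+r^4/\sigma^2\big).
\]
The last bound also holds for $r>\sqrt\theta$, because $I\leq C$ and $\phi\leq C/\sigma$. It remains to use $\bE_\delta R_s^k\leq Cs^{k/2}$ for $k=3,4$.
\end{proof}

\section{The perturbation on the diagonal}\label{SectStat}
In this section $a=b=0$, and we write $\xi_\lambda=\cA^{\rm st,hs}_\lambda(0)$. Recall that $X=X(B_1,A^0)$.

\begin{thm}\label{thmDiag}
We have $\nu(X)=1$ and $\nu(X^2)>0$. Moreover, for every $\eta>0$, $V(\lambda)=V(0)+\nu(X^2)\lambda^2+\Or(|\lambda|^{4-\eta})$ as $\lambda\to0$.
\end{thm}

\subsection{Two representations of the stationary law}
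In addition to \eqref{eqWmR}, define
\begin{equation}
S=B_1+B_2,\qquad G=W+2m,\qquad H=B_1+m=\tfrac12(S+G).
\end{equation}
For driftless $B_1,B_2$, the processes $S$ and $W$ are independent. By Pitman's theorem~\cite{Pit75,RP81}, $G/2$ is a three-dimensional Bessel process, and $m_T$ is uniform on $[0,G_T]$ given the path of $G$ on $[0,T]$. Also $m_t=\min\{m_T,\min_{[t,T]}G\}$. So on $[0,T]$ the pair $(B_1,B_2)$ is encoded by $(S,G,m_T)$.

For $\lambda\geq0$, let $\bQ_\lambda$ be the law whose density on $\cG_T$ with respect to the driftless law is the martingale
\begin{equation}\label{eqCosh}
\cosh(\lambda R_T)\,e^{-2\lambda^2T}.
\end{equation}
We write $\bQ_\lambda(F)$ for expectations. By Lemma~\ref{lemPitman} below, $B_1$ and $H$ under $\bQ_\lambda$ are the Brownian versions of the stationary measures of~\cite{BC23} for the boundary parameters $0$ and $\infty$. We will not need their stationarity. Put
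\[
\hat X=X(H,A^\infty),\qquad \hat Z=Z(H,A^\infty).
\]

\begin{prop}\label{propRep}
Let $\lambda\in[0,1/4]$. Under $\bQ_\lambda$, the processes $B_1$ and $H$ are tame, uniformly in $\lambda$. Both $X$ and $\hat X$ have the law of $\xi_\lambda$, which is also the law of $\xi_{-\lambda}$. Furthermore,
\begin{equation}\label{eqVarId}
V(\lambda)=2\,\bQ_\lambda(\hat Z).
\end{equation}
\end{prop}

Identities between a variance and a mean exit point are classical~\cite{BCS06}; a half-space version with Brownian initial data is in~\cite{GT24}. The feature of \eqref{eqVarId} that we need is that $\lambda$ enters only through the initial data and not through the boundary parameter.

We first prove two lemmas. Let $\bP_{w_1,w_2}$ be the law under which $B_i$ has drift $-2w_i$. For parameters $(w_0,w_1,w_2)$ consider, under $\bP_{w_1,w_2}$,
\[
U_1=X(B_1,A^{w_0}),\qquad U_2=X(H,A^{w_0}).
\]
These are the limits in Lemma~\ref{lemRows} for the end-point $(N,N)$. The law of $U_1$ does not depend on $w_2$, and we denote it by $\mathsf U(w_0,w_1)$. In particular, $\xi_\lambda$ has law $\mathsf U(\lambda,-\lambda)$.

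\begin{lem}\label{lemSym}
\begin{itemize}
\item[(a)] For real parameters, the joint law of $(U_1,U_2)$ is symmetric in $w_0$ and $w_1$.
\item[(b)] For parameters $(\infty,w_1,w_2)$, the law of $U_2$ is $\mathsf U(w_1,w_2)$.
\item[(c)] Fix $\lambda$. If $U$ has law $\mathsf U(\lambda+\theta,-\lambda+\theta)$ with $\theta>0$ small enough, then $\E(e^{2\theta U})=e^{2\theta\lambda^2+2\theta^3/3}$.
\end{itemize}
\end{lem}
The one-point form of the symmetry goes back to~\cite{BR01a}; see also~\cite{BKLD20,GT24}. Occelli and Zeng~\cite{OZ26} use the Pfaffian structure of the pair $(U_1,U_2)$, together with the representation \eqref{eqMaxMinus} below, to derive exact formulas. Part (c) is an identity of the type found in~\cite{Rai00,EJS20}.

\begin{proof}
Consider half-space LPP with geometric weights of parameter $x_ix_j$ at $(i,j)$, $i>j$, and $x_0x_i$ at $(i,i)$. By~\cite[Proposition~3.10]{BBCS18}, the passage times from $(1,1)$ to $(N+1,N)$ and to $(N+2,N)$ are distributed as the first parts of the partitions $\pi^1,\pi^2$ under the weight
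\[
\sum_{\pi^0}\tau_{\pi^0}(x_0)\,s_{\pi^1/\pi^0}(x_{N+1})\,s_{\pi^2/\pi^1}(x_{N+2})\,s_{\pi^2}(x_1,\ldots,x_N).
\]
Here $s$ denotes Schur functions, and $\tau_\pi=\sum_\alpha s_{\pi/\alpha}$, the sum being over partitions $\alpha$ with even columns. By the branching rule, the sum over $\pi^0$ of the first two factors is $\tau_{\pi^1}(x_0,x_{N+1})$. So the joint law is symmetric in $x_0$ and $x_{N+1}$. Its point probabilities are polynomials in the parameters. Hence the symmetry holds whenever the geometric weights involved are well defined, including the case where a parameter is zero.

Take $x_1=\cdots=x_N=e^{-\e/2}$ and $(x_0,x_{N+1},x_{N+2})=(e^{-\e w_i/\sN})_{i=0,1,2}$, and let $\e\to0$. After the reflection $(i,j)\mapsto(N+1-j,N+1-i)$ we obtain the model of Lemma~\ref{lemRows} with end-point $(N,N)$. This proves (a). If $w_0=\infty$, the exchange puts zero weights on the row $j=0$. This row can be deleted without changing the passage time from $(1,-1)$, which gives (b).

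For (c), let $\alpha_0=(\lambda+\theta)/\sN$ and $\alpha_1=(-\lambda+\theta)/\sN$. Change the rate of the $N$ weights $\omega_{i,0}$ from $\frac12+\alpha_1$ to the stationary value $\frac12-\alpha_0$. By (F1), the passage time $L$ from $(1,0)$ to $(N,N)$ satisfies
\[
\E\big(e^{(\alpha_0+\alpha_1)L}\big)=\Big(\frac{\frac12+\alpha_1}{\frac12-\alpha_0}\Big)^N\E\big(e^{(\alpha_0+\alpha_1)(L^{\rm st}(N,N)-L^{\rm st}(N,0))}\big)=\prod_{i=0,1}\Big(\frac{\frac12+\alpha_i}{\frac12-\alpha_i}\Big)^N.
\]
The logarithm of the right side is $4N(\alpha_0+\alpha_1)+2\theta\lambda^2+\frac23\theta^3+o(1)$. Moreover, $L$ is dominated by the stationary passage time with parameter $\lambda$. So (F1) gives uniform integrability for small $\theta$, and we can let $N\to\infty$.
\end{proof}

\begin{lem}\label{lemPitman}
Let $\lambda>0$, and let $\mathsf e\sim\Exp(\lambda)$ be independent of everything else. Define
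\[
\tilde B_1=B_1+(m-\mathsf e)^+,\qquad \tilde B_2=B_2-(m-\mathsf e)^+.
\]
This transformation leaves $S$, $G$ and $H$ unchanged. It maps $\bP_{\lambda,-\lambda}$ to $\bQ_\lambda$, and it maps $\bP_{0,-\lambda}$ to $\bP_{-\lambda,0}$.
\end{lem}
\begin{proof}
The new difference $\tilde W=W+2(m-\mathsf e)^+$ agrees with $W$ until $m$ reaches $\mathsf e$. Afterwards it is at least $m-2\mathsf e\geq-\mathsf e$. So $\tilde m=\min\{m,\mathsf e\}$ and $\tilde G=G$. In the coordinates $(S,G,m_T)$, the transformation only replaces $m_T$ by $\min\{m_T,\mathsf e\}$. A density $\pi(x)$ of $m_T$ with respect to the uniform law on $[0,G_T]$ is therefore mapped to
\[
e^{-\lambda x}\Big(\pi(x)+\lambda\int_x^{G_T}\pi(x')\,dx'\Big).
\]
Recall that $W_T=G_T-2m_T$ and $R_T=G_T-m_T$.

The density of $\bP_{\lambda,-\lambda}$ is $e^{-\lambda W_T-2\lambda^2T}$. The function $e^{-\lambda(G_T-2x)}$ is mapped to $\cosh(\lambda(G_T-x))$, which gives \eqref{eqCosh}.

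The density of $\bP_{0,-\lambda}$ is $e^{\lambda(S_T-W_T)/2-\lambda^2T}$. The function $e^{-\lambda(G_T-2x)/2}$ is mapped to $e^{\lambda(G_T-2x)/2}$. The new density is $e^{\lambda B_1(T)-\lambda^2T}$, which is that of $\bP_{-\lambda,0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propRep}]
By Lemma~\ref{lemPitman}, $H$ has the same law under $\bQ_\lambda$ and under $\bP_{\lambda,-\lambda}$. Under the latter it is at most its driftless version plus $2\lambda v$. So $H$ and $B_1\leq H$ are tame. Lemma~\ref{lemSym}(a) gives $\xi_\lambda\stackrel{(d)}{=}\xi_{-\lambda}$.

For $\lambda=0$ the claim on $X$ is clear. For $\lambda>0$ note that
\begin{equation}\label{eqMaxMinus}
X(\tilde B_1,A^{w_0})=\max\{U_1,U_2-\mathsf e\}.
\end{equation}
By Lemma~\ref{lemPitman}, for the parameters $(0,\lambda,-\lambda)$ this has the law of $X$ under $\bQ_\lambda$. For the parameters $(\lambda,0,-\lambda)$ it has the law $\mathsf U(\lambda,-\lambda)$. The two laws agree by Lemma~\ref{lemSym}(a).

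Next, let $\hat X_\theta=\max_v\{H(v)-2\theta v+A^\infty(v)\}$. Under $\bQ_\lambda$ it is distributed as $U_2$ with parameters $(\infty,\lambda+\theta,-\lambda+\theta)$. By Lemma~\ref{lemSym}(b), its law is $\mathsf U(\lambda+\theta,-\lambda+\theta)$. The case $\theta=0$ is the claim on $\hat X$. As $\theta\downarrow0$, the quotient $(\hat X-\hat X_\theta)/(2\theta)\in[0,\hat Z]$ tends to $\hat Z$. By Lemma~\ref{lemLoc}(a) and dominated convergence,
\[
\bQ_\lambda\big(e^{2\theta\hat X_\theta}\big)=1+2\theta\,\bQ_\lambda(\hat X)+2\theta^2\big(\bQ_\lambda(\hat X^2)-2\bQ_\lambda(\hat Z)\big)+o(\theta^2).
\]
Comparing with Lemma~\ref{lemSym}(c), we get $\bQ_\lambda(\hat X)=\lambda^2$ and $\bQ_\lambda(\hat X^2)-2\bQ_\lambda(\hat Z)=\lambda^4$. This is \eqref{eqVarId}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmDiag}}
\paragraph{Step 1: Expansion in $\lambda$.} For $\lambda^2T\leq1$, the density \eqref{eqCosh} equals $1+\lambda^2D_T+\Or(\lambda^4T^2)$ in $L^2$. Take $T=\log^2(1/\lambda)$, and use \eqref{eqNuApprox} and Lemma~\ref{lemLoc}(a) under both $\bQ_\lambda$ and $\bQ_0$. We get
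\[
\bQ_\lambda(F)=\E(F)+\lambda^2\nu(F)+\Or(\lambda^{4-\eta}),\qquad F\in\{X,X^2,\hat X,\hat Z\}.
\]
Since $\E(\xi_\lambda)=\lambda^2$, Proposition~\ref{propRep} gives the expansion of $V$, and also
\begin{equation}\label{eqNuValues}
\nu(X)=\nu(\hat X)=1,\qquad \nu(X^2)=2\nu(\hat Z).
\end{equation}
It remains to show that $\nu(\hat Z)>0$.

\paragraph{Step 2: Monotonicity.} Let $\mathcal S$ be the algebra of random variables that depend only on $S$ restricted to $[0,1]$ and have all moments finite. We claim that
\begin{equation}\label{eqPos}
\nu(\zeta\,\varphi(\hat Z))\geq0
\end{equation}
for every non-negative $\zeta\in\mathcal S$ and every non-decreasing Lipschitz function $\varphi$.

Given $S$ and $G$ on $[0,T]$, the variable $R_T$ is uniform on $[0,G_T]$. So the conditional mean of $D_T$ is $(G_T^2-\E G_T^2)/6$. By \eqref{eqNuApprox} and Chebyshev's association inequality, it is enough to show that $\E(\varphi(\hat Z_T)\,|\,S,A^\infty,G_T=y)$ is non-decreasing in $y$.

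By time inversion, given $G_T=y$ the process $G$ can be realized as $G_t=t\,\mathsf r^{y/T}(1/t-1/T)$. Here $\mathsf r^x$ starts from $x$ and solves $d\mathsf r=4\mathsf r^{-1}du+d\mathsf w$, with $\mathsf w$ a Brownian motion of variance $4$. Use the same $\mathsf w$ for all $x$. For $x'>x$, the difference $\mathsf r^{x'}-\mathsf r^x$ is then non-negative and non-increasing. So increasing $y$ adds a non-decreasing function of $t$ to $G$, and hence to $H$. This cannot move the leftmost maximizer to the left, and \eqref{eqPos} follows.

\paragraph{Step 3: Strict positivity.} Applying \eqref{eqPos} to $\varphi(v)=v\wedge1$ and $\varphi(v)=(v-1)^+$, we get $\nu(\hat Z)\geq\nu(\hat Z\wedge1)\geq0$. Suppose that $\nu(\hat Z\wedge1)=0$. The linear functional $\zeta\mapsto\nu(\zeta\,(\hat Z\wedge1))$ on $\mathcal S$ is positive and vanishes at $\zeta=1$. By the Cauchy--Schwarz inequality, it vanishes identically.

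For $r\geq0$, let $\hat X^{(r)}$ and $\hat Z^{(r)}$ be the maximum and the leftmost maximizer of $H(v)-r(v\wedge1)+A^\infty(v)$. We have $\hat Z^{(r)}\leq\hat Z$ and $A^\infty(0)\leq\hat X^{(r)}\leq\hat X$. So these variables are localized, uniformly in $r$.

Subtracting $r(v\wedge1)$ from $H$ is a Cameron--Martin shift of $S$, with a density $\zeta_r\in\mathcal S$. It does not affect $D_T$, which depends only on $W$. Therefore
\[
\nu(\hat Z^{(r)}\wedge1)=\nu(\zeta_r\,(\hat Z\wedge1))=0.
\]
Since $\hat X-\hat X^{(n)}=\int_0^n(\hat Z^{(r)}\wedge1)\,dr$, it follows from \eqref{eqNuApprox} and \eqref{eqNuValues} that $\nu(\hat X^{(n)})=1$ for all $n$.

On the other hand, $\hat X^{(n)}\to A^\infty(0)$ in $L^2$ as $n\to\infty$. By \eqref{eqNuApprox} again, $\nu(\hat X^{(n)})\to\nu(A^\infty(0))=0$. This contradiction shows that $\nu(\hat Z)>0$. \qed

\section{Second order correction of the covariance}\label{SectCov}
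\subsection{Proof of Theorem~\ref{thmMain}}
Fix $\eta\in(0,1/100)$, and let $\Lambda=\ell^{-\eta}$ and $\kappa_\ell$ be as in Theorem~\ref{thmLocal}. In Steps~1--3 we write $d=\delta\sqrt\ell$. Let $\chi(x)=\max\{-\Lambda,\min\{x,\Lambda\}\}$.

\paragraph{Step 1: Moments.} We show that, for $k=1,2$,
\begin{equation}\label{eqMoments}
\E\big(X(f_\ell^\delta,A^d)^k\big)-\E\big(X(B^d,A^d)^k\big)=-\ell\,\kappa_\ell(\delta)\,\nu(X^k)+\Or(\ell^{3/2-13\eta}).
\end{equation}
By Lemma~\ref{lemLoc}(a), replacing $X(\cdot,A^d)$ by $\chi(X_\Lambda(\cdot,A^d))$ changes the left side by $\Or(e^{-c\Lambda})$. Apply Theorem~\ref{thmLocal} to $F(g)=\Lambda^{-2}\,\E(\chi(X_\Lambda(g,A^d))^k)$. The left side of \eqref{eqMoments} becomes
\[
-\ell\,\kappa_\ell\,\E\big(\chi(X_\Lambda(B_1,A^d))^kD_\Lambda\big)+\Or(\Lambda^{13}\ell^{3/2}).
\]
The function $\chi^k$ is $2\Lambda$-Lipschitz. By Lemma~\ref{lemLoc} and the Cauchy--Schwarz inequality, replacing $A^d$ by $A^0$ changes the last expectation by $\Or(|d|\Lambda^2)$. After this replacement, it equals $\nu(X^k)+\Or(e^{-c\Lambda})$ by \eqref{eqNuApprox}. Since $\kappa_\ell\leq C\Lambda^8$, \eqref{eqMoments} follows.

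\paragraph{Step 2: Convergence of $\kappa_\ell$.} Let $u\in[\ell/2,\ell]$, and apply Theorem~\ref{thmLocal} to $F(g)=\Lambda^{-1}\chi(g(u/\ell))$. The truncation is negligible by \eqref{eqModulus}. With Lemma~\ref{lemPsi} we obtain
\[
\kappa_\ell(\delta)=\frac{2\delta u-\E(h^\delta(u)-h^\delta(0))}{c_0\,u^{3/2}}+\Or(\ell^{1/2-12\eta}).
\]
The same formula holds for $\kappa_u(\delta)$, so $|\kappa_\ell-\kappa_u|\leq C\ell^{1/2-12\eta}$. Summing over dyadic scales, we find a function $\kappa(\delta)$, bounded on $[-K,K]$, such that
\begin{equation}\label{eqKappaConv}
\kappa_\ell(\delta)=\kappa(\delta)+\Or(\ell^{1/2-12\eta}).
\end{equation}

\paragraph{Step 3: Identification of the limit.} Take $a=b=0$ and $\e=\ell^{3/2}$. By \eqref{eqScaling} and \eqref{eqMean},
\[
\E X(f_\ell^\delta,A^d)=\ell^{-1/2}\big(\mu_\delta(1+\e)-\mu_\delta(1)\big),\qquad \E X(B^d,A^d)=\delta^2\ell.
\]
By Theorem~\ref{thmDiag}, $\nu(X)=1$. So \eqref{eqMoments} and \eqref{eqKappaConv} give, with $\vartheta=\frac13-9\eta$,
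\[
\mu_\delta(1+\e)-\mu_\delta(1)=(\delta^2-\kappa(\delta))\,\e+\Or(\e^{1+\vartheta}).
\]
This is uniform for bounded $\delta$, and $\mu_\delta(ts)=t^{1/3}\mu_{\delta t^{1/3}}(s)$. Hence, uniformly for $t\in[1/2,2]$,
\begin{equation}\label{eqVelocity}
\mu_\delta(t+\e)-\mu_\delta(t)=\mathsf v(t)\,\e+\Or(\e^{1+\vartheta}),\qquad \mathsf v(t)=\delta^2-t^{-2/3}\kappa(\delta t^{1/3}).
\end{equation}
Comparing \eqref{eqVelocity} on $[t,t+2\e]$ and on its two halves, we get $|\mathsf v(t+\e)-\mathsf v(t)|\leq C\e^\vartheta$. So $\mu_\delta$ is differentiable near $1$, with derivative $\mathsf v$. We conclude that
\begin{equation}\label{eqKappaGamma}
\kappa(\delta)=\gamma(\delta),\qquad \tau^{-2/3}\gamma(\delta\tau^{1/3})=\gamma(\delta)+\Or((1-\tau)^\vartheta).
\end{equation}

\paragraph{Step 4: The variance.} Let $a,b$ be general, and let $\ell,\delta',d$ be as in Proposition~\ref{propLimit}. By that proposition, the limit in Theorem~\ref{thmMain} exists and equals
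\[
(1-\tau)^{2/3}\big[\Var X(f_\ell^{\delta'},A^d)-\Var X(B^d,A^d)\big].
\]
By \eqref{eqMean}, $\E X(B^d,A^d)=d^2+2d(b-a)=\Or(\sqrt\ell)$. By \eqref{eqMoments} and \eqref{eqKappaConv}, the two means differ by $\Or(\ell)$. Their squares therefore differ by $\Or(\ell^{3/2})$. Using \eqref{eqMoments} with $k=2$ and Lemma~\ref{lemPsi}, we see that the square bracket equals
\[
-\ell\,\gamma(\delta')\,\Psi(a,b)+\Or(\ell^{3/2-13\eta}).
\]
Finally, $\ell\,\gamma(\delta')=(1-\tau)^{2/3}\big(\gamma(\delta)+\Or((1-\tau)^\vartheta)\big)$ by \eqref{eqKappaGamma}. The total error is $\Or((1-\tau)^{5/3-9\eta})$. Since $\eta$ can be arbitrarily small, the theorem is proved. \qed

\subsection{Proof of Theorem~\ref{thmSharp} and Corollary~\ref{corDiag}}
Part (a) follows from \eqref{eqKappaConv}, \eqref{eqKappaGamma} and the last statement of Theorem~\ref{thmLocal}. Part (b) is Theorem~\ref{thmDiag} combined with Lemma~\ref{lemPsi}.

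For (c), note that $\E(X_T^2D_T)$ is continuous in $(a,b)$, by continuity of the landscape and Lemma~\ref{lemLoc}(a). By \eqref{eqNuApprox} it converges to $\Psi$ locally uniformly, so $\Psi$ is continuous. Next, neither $X+B_1(a)$ nor $Z$ depends on $a$. Thus \eqref{eqPsi} and the Cauchy--Schwarz inequality give
\[
\Psi(a,b)=4\int_0^a\E(B_1(a)R_t)\,dt+\Or(a^{3/2}).
\]
The variables $W_t$, $R_t$ and $m_t=R_t-W_t$ all have second moment $4t$. Hence $\E(B_1(a)R_t)=\frac12\E(W_tR_t)=t$ for $t\leq a$, and (c) follows.

For the corollary, take $a=b=0$. Proposition~\ref{propLimit} gives
\[
\lim_{N\to\infty}\Var(\mathcal I_N^{\rm st})=(1-\tau)^{2/3}V(\delta(1-\tau)^{1/3}),
\]
in agreement with~\cite[Theorem~2.1]{FO22}. By Theorem~\ref{thmMain} and Theorem~\ref{thmSharp}(b),
\[
\lim_{N\to\infty}\Var(\mathcal I_N^{\rm pp})=V(0)(1-\tau)^{2/3}+(\delta^2-\gamma(\delta))\Psi(0,0)(1-\tau)^{4/3}+\Or\big((1-\tau)^{5/3-\eta}\big).
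\]
We have $\delta^2-\gamma(\delta)=\mu_\delta'(1)$, and the one-point variances converge by (F1). This proves the corollary. \qed

\appendix
\section{A bound for Brownian motion above a floor}
\begin{lem}\label{lemFloor}
Let $\beta$ be a Brownian motion on $[0,\sigma]$, $\sigma\leq1$, started from $y$, with variance $2$ or $4$ and with drift at most $4K$ in absolute value. Let $\varphi\leq z$ be a continuous function with $\varphi(0)<y$. Then, for all large $\Lambda$,
\[
\Pb\Big(\max_{[0,\sigma]}\beta\geq\max\{y,z\}+\Lambda\sqrt\sigma\ \Big|\ \beta>\varphi\text{ on }[0,\sigma]\Big)\leq Ce^{-c\Lambda^2}.
\]
\end{lem}
\begin{proof}
Let $x=\max\{y,z\}+\frac12\Lambda\sqrt\sigma$. Let $p$ be the probability that $\beta$ reaches $x$ before time $\sigma$ without having touched $\varphi$. By the strong Markov property, it then stays at distance less than $\frac12\Lambda\sqrt\sigma$ from $x$ until time $\sigma$, except with probability at most $q=Ce^{-c\Lambda^2}$. So the conditioning event has probability at least $p(1-q)$, while its intersection with the event in question has probability at most $pq$.
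\end{proof}

\end{document}
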